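\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\Qc}{Q_{*,cont}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vsub}{\underline{v}}
\newcommand{\vsup}{\overline{v}}

\begin{document}

\title[Local minimizers with a given convex limit shape]{A direct construction of Alt--Caffarelli local minimizers with a given convex limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pinning, free boundaries, homogenization, local minimizers}

\begin{abstract}
We give a short proof of Feldman's theorem that, outside a convex obstacle and in any dimension, every convex solution of the augmented pinning problem is a limit of local minimizers of the Alt--Caffarelli energy in a periodic medium. We assemble two barriers from finitely many pieces and trap a local minimizer between them by truncation. The proof needs no comparison principle for free boundaries, no Perron solutions, no nondegeneracy estimates, and no property of the effective slopes beyond their definitions.
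\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\geq2$, let $Q:\R^d\to(0,\infty)$ be continuous and $\Z^d$-periodic, and write $Q_\ep(x)=Q(x/\ep)$. Local minimizers of the Alt--Caffarelli energy
\begin{equation}\label{e.energy}
E_\ep(v)=\int_U|\grad v|^2+Q_\ep^2{\bf 1}_{\{v>0\}}\,dx
\end{equation}
model liquid drops at rest on a patterned surface. The equilibrium equation is
\begin{equation}\label{e.fb}
\begin{cases}
\Delta v=0&\text{in }\{v>0\}\cap U\\
|\grad v|=Q_\ep&\text{on }\partial\{v>0\}\cap U.
\end{cases}
\end{equation}
The pattern can hold the free boundary in place, so that many different shapes may survive as $\ep\to0$.

Suppose that $K=\R^d\setminus U$ is nonempty, compact and convex. Feldman~\cite{F} found a class of shapes which do survive. They are the convex solutions of the \emph{augmented pinning problem}
\begin{equation}\label{e.aug}
\begin{cases}
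\Delta u=0&\text{in }\{u>0\}\cap U\\
\Qc(\grad u)\leq|\grad u|\leq Q^*(\grad u)&\text{on }\partial\{u>0\}\\
u=1&\text{on }K.
\end{cases}
\end{equation}
The two bounds depend only on the direction of $\grad u$, and may be discontinuous. The upper one is the largest slope of a plane-like solution. The lower one is the slope above which nearly planar test functions can be approximated by subsolutions of \eqref{e.fb}. Precise definitions are in Section~\ref{s.background}. Our purpose is a simpler proof of the main result of that paper.

\begin{theorem}[{Feldman \cite[Theorem 1.4]{F}}]\label{t.main}
Let $u$ be a solution of \eqref{e.aug} with $\{u>0\}$ convex. For all small $\ep>0$ there is a local minimizer $u^\ep\in C(\R^d)$ of $E_\ep$ which solves \eqref{e.fb} and equals $1$ on $K$, such that, as $\ep\to0$,
\[
u^\ep\to u\ \text{ uniformly}\qquad\text{and}\qquad d_H(\{u^\ep>0\},\{u>0\})\to0.
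\]
\end{theorem}

The proof has three steps.

First, in Section~\ref{s.profile}, we take the maximum of $u$ over each hyperplane with normal $e$. The result is a convex function of one variable, and both free boundary conditions become bounds on its initial slope. Convexity then carries the lower bound into the interior:
\[
|\grad u|\geq\Qc(\grad u)\quad\text{at every point of }\{0<u<1\}.
\]
This is the main point. On $\partial\{u>0\}$ the lower bound holds only in a weak sense and need not hold at every point of a facet. On each positive level set it holds classically.

Second, in Section~\ref{s.barriers}, we write down barriers for \eqref{e.fb}. For the supersolution we cut finitely many caps off a dilate of $u$. For the subsolution we attach finitely many small patches along a level set of $u$.

Third, in Section~\ref{s.minimizers}, we regularize the barriers so that truncating a competitor by them does not raise its energy. A minimizer between the barriers is then automatically a local minimizer.

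Besides basic facts on subharmonic functions and Sobolev spaces, we quote two classical results: the convexity of level sets in a convex ring, and the continuity of Alt--Caffarelli minimizers. The description of the effective slopes in \cite[Theorems 1.1 and 1.3]{F} is neither used nor reproved.

\subsection{Literature and motivation}
Caffarelli and Lee~\cite{CL} constructed plane-like solutions of maximal slope and related discontinuities of $Q^*$ to facets. Kim~\cite{Kim} homogenized the corresponding evolution. The proof of Theorem~\ref{t.main} in \cite{F} goes through the limits of the minimal supersolutions and maximal subsolutions of \eqref{e.fb}. It relies on the theory of the cell problem, on the homogenization theorem of \cite{CL,Kim}, and on the convex comparison principle of Feldman and Smart~\cite{FS}, which Feldman and Po\v{z}\'ar~\cite{FP} have since simplified. It also needs nondegeneracy and a blow-up analysis to separate a constrained minimizer from its obstacles \cite[Lemma 2.14]{F}. The argument below dispenses with all of these.

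Several of its ideas come from earlier work. Minimizing between two barriers, and modifying a barrier locally by a plane-like solution or a perturbed test function, are from \cite{F}; see also \cite{CL}. Testing convex subsolutions with one-dimensional functions is from \cite{FS}. Our initial slope replaces the maximum of $|\grad u|$ over a facet, which appears in \cite{FP}, and Proposition~\ref{p.upper} is a variant of a blow-up argument there. Lemma~\ref{l.convex} is the three lines theorem. Quadratic sup and inf convolutions are a standard tool~\cite{JLS}, and convolutions of variable size were brought to free boundary problems by Caffarelli~\cite{C}. The inequalities of Lemma~\ref{l.truncate} are of calibration type. De Silva and Savin~\cite{DS} and Abedin and Feldman~\cite{AF} use such inequalities, as we do, to show that minimizers are viscosity solutions. Abedin, Feldman and Stinson~\cite{AFS} recently proved one-sided minimality of Perron solutions. The functions in Lemma~\ref{l.regularize} are nonsmooth analogues of the smooth strict barriers in their hypotheses.

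\section{Background}\label{s.background}

This section fixes the meaning of the terms in Theorem~\ref{t.main} and states the two quoted results.

\subsection{Notation}
We write $\vee$ and $\wedge$ for maximum and minimum, $v_+=v\vee0$, and $d_H$ for Hausdorff distance. For $v,w\geq0$ we set $\supp v=\overline{\{v>0\}}$, and $v\prec w$ means that $v<w$ on $\supp v$. Functions on $S^{d-1}$ are extended to be $0$-homogeneous.

\subsection{Viscosity solutions}
Let $q$ be a positive continuous function on an open set. Touching is understood locally.

\begin{definition}
A lower semicontinuous $v\geq0$ is a \emph{supersolution for $q$} if each smooth $\varphi$ touching $v$ from below at a point $x$ satisfies
\[
\Delta\varphi(x)\leq0,\quad\text{or}\quad v(x)=0\text{ and }|\grad\varphi(x)|\leq q(x).
\]
An upper semicontinuous $v\geq0$ is a \emph{subsolution for $q$} if each smooth $\varphi$ touching $v$ from above in $\supp v$ at a point $x$ satisfies
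\[
\Delta\varphi(x)\geq0,\quad\text{or}\quad v(x)=0\text{ and }|\grad\varphi(x)|\geq q(x).
\]
A \emph{solution} is both. A solution of \eqref{e.fb} is a solution for $Q_\ep$ in $U$.
\end{definition}

Directly from the definition, subsolutions are subharmonic, finite maxima of subsolutions are subsolutions, and finite minima of supersolutions are supersolutions. Multiplying $v$ by a positive constant multiplies $q$ by that constant.

\subsection{The effective slopes}
The next two definitions are from \cite[Section 1 and Definition 7.1]{F}.

\begin{definition}\label{d.upper}
A vector $p\neq0$ is \emph{pinned} if there is a solution $v$ for $Q$ in $\R^d$ with $v-(p\cdot x)_+$ bounded. For $e\in S^{d-1}$, $Q^*(e)$ is the supremum of the $\alpha>0$ such that $\alpha e$ is pinned.
\end{definition}

A \emph{cylinder with axis} $e'\in S^{d-1}$ is a set $D=\{y+te':y\in O,\ t>0\}$, where $O$ is a domain in the hyperplane $\{y\cdot e'=0\}$.

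\begin{definition}\label{d.lower}
$\Qc(e)$ is the infimum of the $\alpha>0$ with the following property. For each $\alpha'>\alpha$ there is $\delta>0$ such that, if $D$ is a cylinder with axis $e'$, and $\varphi\in C^\infty(\overline D)$ is harmonic in $\{\varphi>0\}\cap D$ with
\[
|e'-e|+\sup_{\{\varphi>0\}\cap D}\Big|\frac{\grad\varphi}{|\grad\varphi|}-e\Big|\leq\delta,\qquad|\grad\varphi|\geq\alpha'\ \text{ on }\partial\{\varphi>0\}\cap D,
\]
then there are subsolutions $v^\ep$ for $Q_\ep$ in $D$ for which, as $\ep\to0$,
\begin{equation}\label{e.recovery}
\begin{gathered}
\sup_{\partial D}|v^\ep-\varphi_+|\to0,\qquad\inf_D(v^\ep-\varphi_+)\geq-o(1),\\
d_H\big(\supp v^\ep\cap\partial D,\{\varphi>0\}\cap\partial D\big)\to0.
\end{gathered}
\end{equation}
It is understood that $v^\ep-\varphi_+$ is upper semicontinuous and bounded above on $\overline D$.
\end{definition}

\begin{remark}
We have spelled out two conventions that are implicit in \cite{F}. The positivity set of $v^\ep$ on $\partial D$ means the trace of its support. This is how the definition is used in \cite[Proposition 10.7]{F}, and otherwise the harmonic extension of $\varphi_+|_{\partial D}$ would qualify whatever $Q$ is. Boundedness above is the usual condition at infinity, and is automatic on the bounded sets where \cite{F} applies the definition. We have also dropped one further requirement on $v^\ep$, which can only enlarge the class of solutions of \eqref{e.aug}.
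\end{remark}

\subsection{The augmented pinning problem}
We follow \cite[Definitions 10.1 and 10.6]{F}.

\begin{definition}\label{d.aug}
A \emph{solution of \eqref{e.aug}} is a compactly supported $0\leq u\in C(\R^d)$ such that $u=1$ on $K$, the set $\Omega=\{u>0\}$ is convex, $u$ is harmonic in $\Omega\setminus K$, and the following hold for smooth $\varphi$.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ touches $u$ from below at $x\in U$ and $\Delta\varphi(x)>0$, then $u(x)=0$ and $|\grad\varphi(x)|\leq Q^*(\grad\varphi(x))$.
\item If $G\subset U$ is open, $\Delta\varphi<0$ in $G$, and $\varphi$ touches $u$ from above in $\overline\Omega\cap G$, then at some contact point $x$ we have $u(x)=0$ and
\[
|\grad\varphi(x)|\geq\liminf_{\Omega\ni y\to x}\Qc(\grad\varphi(y)).
\]
\end{enumerate}
\end{definition}

From now on $u$ is such a solution. By the maximum principle $u<1$ in $U$. The mean value inequalities show that $u$ is subharmonic in $U$ and superharmonic in $\Omega$. These two sets cover $\R^d$, so $u\in H^1(\R^d)$ by Caccioppoli's inequality.

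\begin{theorem}[Gabriel \cite{G}, Lewis \cite{L}; see also \cite{CS}]\label{t.lewis}
Let $\Omega$ be bounded, open and convex, and let $K\subset\Omega$ be compact and convex. A continuous function on $\overline\Omega$ which is $1$ on $K$, $0$ on $\partial\Omega$, and harmonic in $\Omega\setminus K$ has convex superlevel sets.
\end{theorem}

There is no need for $K$ to have interior. Indeed, by the maximum principle, the corresponding functions for $K+\overline{B_\rho}$ converge uniformly to the given one as $\rho\to0$.

\subsection{Energy minimizers}
Let $X=\{v\in u+H^1_0(U):v\geq0\}$, with all functions equal to $1$ on $K$. As in \cite{F}, $w\in X$ is a \emph{local minimizer} if there is $\delta>0$ such that $E_\ep(w)\leq E_\ep(v)$ for all $v\in X$ with
\[
\sup|v-w|\leq\delta\qquad\text{and}\qquad d_H(\supp v\cap U,\supp w\cap U)\leq\delta.
\]

\begin{theorem}[{Alt--Caffarelli \cite[Corollary 3.3]{AC}}]\label{t.ac}
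If $w\geq0$ minimizes the energy \eqref{e.energy} in a ball among nonnegative $H^1$ functions with the same boundary values, then $w$ is locally Lipschitz in that ball.
\end{theorem}

\section{Maxima over hyperplanes}\label{s.profile}

Here we extract from Definition~\ref{d.aug} the two facts about slopes that the barriers require. For $e\in S^{d-1}$ put
\[
t_e(x)=e\cdot x-\min_{y\in\overline\Omega}e\cdot y,\qquad M_e(t)=\max_{\{t_e=t\}}u,\qquad T_e=\min_Kt_e>0.
\]
Note that $M_e(0)=0$.

\begin{lemma}\label{l.convex}
The function $M_e$ is convex on $[0,T_e]$. In particular $M_e(t)/t$ decreases to a limit $m(e)\geq0$ as $t\searrow0$.
\end{lemma}

\begin{proof}
Let $0\leq a<b\leq T_e$, and let $\ell$ be affine and equal to $M_e$ at $a$ and $b$. In the slab $\{a<t_e<b\}$ the function $u-\ell(t_e)$ is subharmonic. It is nonpositive on the boundary and outside a bounded set, hence throughout the slab.
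\end{proof}

\begin{proposition}\label{p.lower}
In $\Omega\setminus K$ we have $\grad u\neq0$ and $|\grad u|\geq\Qc(\grad u)$.
\end{proposition}

\begin{proof}
Let $e\in S^{d-1}$ and $\alpha>m(e)$. For small $r$, the function $\varphi=\alpha t_e-t_e^2$ touches $u$ from above in $\overline\Omega\cap\{|t_e|<r\}$, with contact exactly where $t_e=0$. It has $\Delta\varphi<0$, and its gradient has the constant direction $e$. Definition~\ref{d.aug}(ii) gives $\alpha\geq\Qc(e)$. Thus $m(e)\geq\Qc(e)$ for every $e$.

Now let $x\in\Omega\setminus K$. The open set $\{u>u(x)\}$ contains $K$ and is convex by Theorem~\ref{t.lewis}. It therefore lies in $\{y:e\cdot(y-x)>0\}$ for some $e\in S^{d-1}$. With $t=t_e(x)$, it follows that $0<t<T_e$, that $u(x)=M_e(t)$, and that $\grad u(x)=\beta e$ for some $\beta\in\R$. By Lemma~\ref{l.convex}, for $0<h<t$,
\[
\frac{u(x)-u(x-he)}{h}\geq\frac{M_e(t)-M_e(t-h)}{h}\geq\frac{M_e(t)}{t}.
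\]
The right side is positive and at least $m(e)$. Hence so is $\beta$.
\end{proof}

\begin{proposition}\label{p.upper}
If $m(e)>0$, then $m(e)e$ is a limit of vectors $p$ with $0<|p|<Q^*(p)$.
\end{proposition}

\begin{proof}
Write $m=m(e)$ and $x_d=e\cdot x$. For $0<r<T_e/2$ choose $z_r$ with $t_e(z_r)=0$ and $u(z_r+re)=M_e(r)$, and set $u_r(x)=u(z_r+rx)/r$. In the ball $B=B_1(e)$ this function is subharmonic, and
\[
u_r(e)\geq m,\qquad u_r\leq m_rx_d,\qquad\text{where }m_r=\frac{M_e(2r)}{2r}\to m.
\]
The nonnegative function $m_rx_d-u_r$ thus has average at most $m_r-m$ over $B$. So $u_r\to mx_d$ in $L^1(B)$ as $r\to0$. Since $\{u_r>0\}$ is convex, $u_r$ vanishes on half of any ball centered at one of its zeros. Hence, on a given compact subset of $B$, $u_r$ is positive and harmonic for small $r$. The convergence is therefore locally uniform in $B$.

Fix $0<\alpha<m$ and $\rho>0$ with $(d+1)\rho<\min\{1,\frac m\alpha-1\}$. Let
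\[
\varphi(x)=\alpha\big(x_d+(d+1)x_d^2-|x|^2\big),\qquad\text{so that }\Delta\varphi=2\alpha>0.
\]
On the compact set $\partial B_\rho(0)\cap\{\varphi\geq0\}$ we have $|x|^2<2x_d$, that is $x\in B$, and also $\varphi<mx_d$. Consequently $u_r>\varphi$ on all of $\partial B_\rho(0)$ for small $r$. As $u_r(0)=\varphi(0)=0$, the minimum of $u_r-\varphi$ over $\overline{B_\rho(0)}$ is attained at an interior point $y$. Rescaling preserves gradients, so Definition~\ref{d.aug}(i) gives $|\grad\varphi(y)|\leq Q^*(\grad\varphi(y))$. Take $p=(1-\rho)\grad\varphi(y)=\alpha e+O(\rho)$, and let $\rho\to0$ and $\alpha\to m$.
\end{proof}

\section{Barriers}\label{s.barriers}

In this section we enclose $u$ between a strict subsolution and a strict supersolution of \eqref{e.fb}. Fix $z\in K$ and $\theta>1$ with $\lambda:=1-\theta^{-3}\leq1/4$, and define
\[
u_\theta(x)=\theta u\big(z+\theta^{-3}(x-z)\big),\qquad\Omega_\theta=\{u_\theta>0\}\supset\overline\Omega.
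\]
The function $u_\theta$ is superharmonic in $\Omega_\theta$. The superlevel sets of $u$ are convex and contain $z$, so $u\prec u_\theta$.

\subsection{The supersolution}

\begin{proposition}\label{p.super}
For all small $\ep$ there is a supersolution $\vsup$ for $Q_\ep/\theta$ in $\R^d$ with $u\prec\vsup\leq u_\theta$.
\end{proposition}

Call $p\neq0$ \emph{admissible} if $|p|<Q^*(p)$ or $|p|\leq\min Q$.

\begin{lemma}\label{l.planes}
Let $\ell$ be an affine function with admissible gradient $p$. There are supersolutions $P^\ep$ for $Q_\ep$ in $\R^d$ and a constant $C$, independent of $\ep$, such that $|P^\ep-\ell_+|\leq C\ep$ and $P^\ep=0$ on $\{\ell\leq-C\ep\}$.
\end{lemma}

\begin{proof}
There is a supersolution $v$ for $Q$ with $|v-(p\cdot x)_+|\leq C_0$ for some $C_0$. If $|p|\leq\min Q$, take $(p\cdot x)_+$. Otherwise multiply a steeper solution from Definition~\ref{d.upper} by a constant less than $1$. In $\{p\cdot x\leq0\}$, replace $v$ by
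\[
v\wedge\Big(C_0+1+\frac{\min Q}{|p|}\,p\cdot x\Big)_+.
\]
Nothing changes near $\{p\cdot x=0\}$, so $v$ remains a supersolution. It obeys the same bound, and now vanishes where $p\cdot x$ is sufficiently negative. Take $P^\ep(x)=\ep v(x/\ep-k)$, where $k\in\Z^d$ satisfies $|\ell(\ep k)|\leq\sqrt d\,|p|\ep$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.super}]
Let $x_0\in\partial\Omega_\theta$, and choose $e\in S^{d-1}$ so that $t(x)=e\cdot(x-x_0)$ is positive in $\Omega_\theta$. Let $\mu=m(e)\vee\min Q$. Fix $r>0$ so small that $t>r$ on $\overline\Omega$ and
\[
\theta u_\theta\leq\theta^2M_e(\theta^{-3}r)<\mu r\quad\text{on }\{t=r\}.
\]
This is possible because the middle term is $(m(e)/\theta+o(1))r$. By Proposition~\ref{p.upper}, $\mu e$ is a limit of admissible vectors. A small perturbation of $\mu t$ therefore gives an affine $\ell$ with admissible gradient such that
\begin{equation}\label{e.cap}
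\ell(x_0)<0\qquad\text{and}\qquad\ell>\theta u_\theta\ \text{ on the compact set }\overline{\Omega_\theta}\cap\{t=r\}.
\end{equation}
Choose finitely many triples $(t_i,r_i,\ell_i)$ so that the open sets $\{\ell_i<0\}\cap\{t_i<r_i\}$ cover $\partial\Omega_\theta$. With $P^\ep_i$ from Lemma~\ref{l.planes}, define
\[
\vsup(x)=u_\theta(x)\wedge\min_{i:\,t_i(x)\leq r_i}\theta^{-1}P_i^\ep(x),
\]
where an empty minimum is $+\infty$.

For small $\ep$, $\vsup$ vanishes in a neighborhood of $\R^d\setminus\Omega_\theta$. By \eqref{e.cap}, the $i$-th term exceeds $u_\theta$ near $\overline{\Omega_\theta}\cap\{t_i=r_i\}$. So near each point of $\Omega_\theta$, $\vsup$ is the minimum of the positive superharmonic function $u_\theta$ and a fixed set of the $\theta^{-1}P^\ep_i$. Hence $\vsup$ is a supersolution for $Q_\ep/\theta$. Finally, $\vsup=u_\theta>u$ on $\overline\Omega$.
\end{proof}

\subsection{The subsolution}

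\begin{proposition}\label{p.sub}
For all small $\ep$ there is an upper semicontinuous $\vsub$ on $\R^d$ which is a subsolution for $\theta Q_\ep$ in $U$ and satisfies $(u-\lambda)_+\leq\vsub\prec u$.
\end{proposition}

The patches come from Definition~\ref{d.lower}, applied to one explicit test function.

\begin{lemma}\label{l.patch}
Let $g$ be smooth near $x_0$, with $g(x_0)=0$ and $\grad g(x_0)=\beta e$, where $e\in S^{d-1}$ and $\beta>\Qc(e)$. Let $\eta>0$. There is an open ball $B\ni x_0$ such that, for all small $\ep$, the following holds. There are a closed box $R$ with $B\subset R\subset B_\eta(x_0)$ and an upper semicontinuous $v:R\to[0,\eta]$, which is a subsolution for $Q_\ep$ in the interior of $R$, with
\[
\inf_Bv>0\qquad\text{and}\qquad v<g\ \text{ on }\partial R\cap\supp v.
\]
\end{lemma}

\begin{proof}
Fix $\Qc(e)<\alpha'<\alpha<\beta$, and let $\delta$ correspond to $\alpha'$ in Definition~\ref{d.lower}. Use orthonormal coordinates with origin $x_0$ and $e_d=e$. With $L=2\alpha/(\beta-\alpha)$, set
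\begin{gather*}
D=\{|x_i|<\pi r/2\text{ for }i<d,\ x_d>-r\},\qquad R=\overline D\cap\{x_d\leq Lr\},\\
\varphi(x)=\alpha x_d+\kappa rH(x/r),\qquad H(y)=2\exp\big(-\sqrt{d-1}\,y_d\big)\prod_{i<d}\cos y_i-1.
\end{gather*}
The function $H$ is harmonic, and $H$ and $\grad H$ are bounded on $\{y_d\geq-1\}$. So we may fix $0<\kappa<\alpha$, independent of $r$, such that on $\overline D$
\[
|\varphi-\alpha x_d|\leq\alpha r/2,\qquad|\grad\varphi|\geq\alpha',\qquad\Big|\frac{\grad\varphi}{|\grad\varphi|}-e\Big|\leq\delta.
\]
Then fix $r$ so small that $R\subset B_\eta(x_0)$, $\alpha(L+1)r<\eta$, and $g\geq\beta x_d-\kappa r/2$ on $R$.

The set $D$ is a translate of a cylinder with axis $e$. Definition~\ref{d.lower} thus provides $v^\ep$ on $\overline D$ which satisfy \eqref{e.recovery} and are subsolutions for a translate of $Q_\ep$. Since $\varphi(x_0)=\kappa r$, we have $v^\ep\geq\kappa r/2$ on a fixed ball about $x_0$ for small $\ep$.

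Next, $\varphi_+\leq\alpha(x_d+r)$ on $\overline D$. So the subharmonic function $v^\ep-\alpha(x_d+r)$ is bounded above, and is at most $o(1)$ on $\partial D$. By the maximum principle it is at most $o(1)$ in $D$. (To handle infinity, subtract $\tau(x_d+r)$ and let $\tau\searrow0$.) It follows that $v^\ep\leq\eta$ on $R$. As $\alpha(L+1)=\beta L-\alpha$, it also follows that
\begin{equation}\label{e.sides}
v^\ep\leq\beta x_d-\kappa r+o(1)
\end{equation}
on the top face of $R$.

On the base of $D$ we have $\varphi<0$, and on its sides $\varphi=\alpha x_d-\kappa r$. By \eqref{e.recovery}, the points of $\supp v^\ep\cap\partial D$ therefore lie on the sides, have $\alpha x_d\geq\kappa r-o(1)$, and satisfy $v^\ep\leq\alpha x_d-\kappa r+o(1)$. So \eqref{e.sides} holds at these points too. For small $\ep$ we conclude that
\[
v^\ep\leq g-\kappa r/4\quad\text{on }\partial R\cap\supp v^\ep.
\]
By periodicity, a shift of $v^\ep$ and $R$ by a vector of length $O(\ep)$ gives a subsolution for $Q_\ep$ itself. The required properties survive this shift, with a smaller ball $B$.
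\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sub}]
Let $g=\theta(u-\lambda)$ and $\Gamma=\{u=\lambda\}$. Choose $0<\eta\leq\lambda/(2\theta)$ so that $u>\lambda/2$ within distance $\eta$ of $\Gamma$. By Proposition~\ref{p.lower}, Lemma~\ref{l.patch} applies at each point of $\Gamma$. Finitely many of the resulting balls cover $\Gamma$. For small $\ep$, let $(R_i,v_i)$, $1\leq i\leq n$, be the corresponding patches, extend each $v_i$ by zero, and set
\[
\vsub=\theta\max\{g_+,v_1,\dots,v_n\}.
\]

Within $U$, the function $g_+$ is a subsolution for $Q_\ep$ away from $\Gamma$, and $v_i$ is one away from $\partial R_i$. Near a point of $\Gamma$, some $v_i$ exceeds $g_+$. Near a point of $\partial R_i$, either $v_i$ vanishes or, by upper semicontinuity, $v_i<g$. Each term can thus be dropped from the maximum near the points where it might fail to be a subsolution. Hence $\vsub$ is a subsolution for $\theta Q_\ep$ in $U$.

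Clearly $\vsub\geq(u-\lambda)_+$. On $\supp\vsub$ we have $u>\lambda/2\geq\theta v_i$ and $\theta g_+\leq\theta^2(1-\lambda)u=u/\theta$. So $\vsub\prec u$.
\end{proof}

\section{Local minimizers}\label{s.minimizers}

It remains to find a local minimizer between the barriers. Until the last subsection, $\theta$ and $\ep$ are fixed.

\begin{proposition}\label{p.min}
Let $\vsup$ and $\vsub$ be as in Propositions~\ref{p.super} and~\ref{p.sub}. There is a local minimizer $w\in X\cap C(\R^d)$ of $E_\ep$ which solves \eqref{e.fb} and satisfies $\vsub\leq w\leq\vsup$.
\end{proposition}

\subsection{Regularizing the barriers}
We use the factor $\theta$ to turn the viscosity conditions into gradient bounds which hold almost everywhere in a layer.

\begin{lemma}\label{l.regularize}
There are $\sigma\in(0,1)$ and continuous $V,W\in H^1_{loc}(\R^d)$, both equal to $1$ on $K$, such that $\vsub\leq V_+\leq u\leq W_+\leq\vsup$ and
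\begin{enumerate}[label=(\roman*)]
\item $W$ is superharmonic in $\{W>-2\sigma\}$, this set is bounded, and $|\grad W|\leq Q_\ep$ a.e.\ in $\{W\leq0\}$;
\item $V$ is subharmonic in $\{V>0\}\cap U$, and $|\grad V|\geq Q_\ep$ a.e.\ in $\{0<V<\sigma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$ with $(1+\gamma)^2<\theta$. Below $\delta>0$ is small, and constants do not depend on it. Properties (i) and (ii) persist when $\sigma$ is decreased, so we may treat them separately.

1. Mollifying $Q_\ep/\sqrt\theta$, choose a smooth periodic $q$ with
\[
(1+\gamma)Q_\ep/\theta\leq q\leq Q_\ep/(1+\gamma).
\]
Let $a=q^2/(4\delta)$, so that $|\grad a|+|\Delta a|\leq Ca$, and define
\[
\tilde v(x)=\min_{y\in\R^d}\big\{\vsup(y)+a(x)|x-y|^2\big\}.
\]
This function is locally Lipschitz, and $0\leq\tilde v\leq\vsup$. Given $x$ and an optimal $y$, write $h=x-y$ and $s=a(x)|h|^2/\delta$. Then $|h|\leq C\sqrt\delta$ and $|2a(x)h|=q(x)\sqrt s$.

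Suppose that $\varphi$ touches $\tilde v$ from below at $x$ and is differentiable there. Then it also touches $\vsup(y)+a(\cdot)|\cdot-y|^2$ from below. Hence $\grad\varphi(x)=2a(x)h+|h|^2\grad a(x)$, and
\begin{equation}\label{e.gradient}
|\grad\varphi(x)|=\big(1+O(\sqrt\delta)\big)q(x)\sqrt s.
\end{equation}
In particular this holds for $\varphi=\tilde v$ at almost every $x$.

If $\varphi$ is smooth, note also that $\varphi-|h|^2a$ touches $\vsup(\cdot-h)$ from below at $x$, with gradient $2a(x)h$. The supersolution property leaves two cases. In the first, $\vsup(y)=0$ and $q(x)\sqrt s\leq Q_\ep(y)/\theta\leq q(x)$, so that $\tilde v(x)=\delta s\leq\delta$. In the second, by \eqref{e.gradient},
\[
\Delta\varphi(x)\leq|h|^2\Delta a(x)\leq C\delta s\leq N\delta|\grad\varphi(x)|^2
\]
for a constant $N>0$. Thus $\Delta\tilde v\leq N\delta|\grad\tilde v|^2$ in $\{\tilde v>\delta\}$, in the viscosity sense.

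Let $f(t)=(1-\exp(-N\delta t))/(N\delta)$. Then $f'>0$, $f''=-N\delta f'$ and $f(t)\leq t$. On bounded sets, $f(t)=t+O(\delta)$ and $f'=1+O(\delta)$. By the chain rule,
\[
W_0=f\big(\tilde v-(1+\gamma)\delta\big)
\]
is superharmonic in the bounded set $\{\tilde v>\delta\}=\{W_0>f(-\gamma\delta)\}$. Where $W_0\leq0$ we have $s\leq\tilde v/\delta\leq1+\gamma$. So, almost everywhere in that set,
\[
|\grad W_0|\leq(1+C\sqrt\delta)\sqrt{1+\gamma}\,q\leq Q_\ep.
\]
Finally, $\vsup(y)-C\delta\leq W_0(x)\leq\vsup(x)$. The lower semicontinuous function $\vsup-u$ has a positive lower bound near $\overline\Omega$, and $u$ is uniformly continuous. Hence $W_0\geq u$ on $\overline\Omega$ for small $\delta$. Take $W=W_0\wedge1$.

2. Now choose $q$ with $(1+\gamma)Q_\ep\leq q\leq\theta Q_\ep/(1+\gamma)$, again put $a=q^2/(4\delta)$, and let
\[
\tilde v(x)=\max_{y\in\supp\vsub}\big\{\vsub(y)-a(x)|x-y|^2\big\}.
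\]
This is locally Lipschitz. Define $h$ and $s$ as before, and consider points with $\tilde v(x)>-\delta$. There $|h|\leq C\sqrt\delta$, and \eqref{e.gradient} holds for $\varphi$ touching $\tilde v$ from above.

If $\varphi$ is smooth, then $\varphi+|h|^2a$ touches $\vsub(\cdot-h)$ from above in its support at $x$, with gradient $-2a(x)h$. Suppose that $y\in U$. The case in which $\vsub(y)=0$ and $q(x)\sqrt s\geq\theta Q_\ep(y)\geq q(x)$ would give $\tilde v(x)=-\delta s\leq-\delta$, which is excluded. Hence $\Delta\varphi(x)\geq-N\delta|\grad\varphi(x)|^2$, with $N$ enlarged if necessary. It follows that
\[
V_0=-f(-\tilde v-\delta)\geq\tilde v+\delta
\]
is subharmonic in $\{V_0>0\}=\{\tilde v>-\delta\}$, outside the $C\sqrt\delta$-neighborhood of $K$. Where $0<V_0<\gamma\delta/2$ we have $s\geq-\tilde v/\delta\geq1-\gamma/2\geq1/(1+\gamma)$. So, almost everywhere in that set,
\[
|\grad V_0|\geq(1-C\sqrt\delta)\,q/\sqrt{1+\gamma}\geq Q_\ep.
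\]
Also $V_0\geq\vsub$ on $\supp\vsub$. Let $c\in(0,1/4]$ be the minimum of $u-\vsub$ over $\supp\vsub$. For small $\delta$,
\[
V_0(x)\leq\vsub(y)+C\delta\leq u(x)-c/2\quad\text{wherever }V_0(x)>0.
\]

Take $V=V_0\vee(2u-1)$, so that $\vsub\leq V_+\leq u$. In the neighborhood $\{u>1-c/2\}$ of $K$, which does not depend on $\delta$, we have $V=2u-1$. Where $2u-1\geq0$ we have $V_0\geq\vsub\geq u-\lambda\geq1/4$. Hence $\{V>0\}=\{V_0>0\}$, and $V=V_0$ in $\{0<V<1/4\}$. Since $u$ is subharmonic in $U$, (ii) follows.
\end{proof}

\subsection{Truncation}
Write $F(v)=|\grad v|^2+Q_\ep^2{\bf 1}_{\{v>0\}}$ for the energy density.

\begin{lemma}\label{l.truncate}
Let $v\geq0$ and $\varphi$ be $H^1_{loc}$ functions on an open set.
\begin{enumerate}[label=(\roman*)]
\item If $|\grad\varphi|\geq Q_\ep$ a.e.\ in $\{\varphi>0=v\}$, then, with $\psi=(\varphi-v)_+$,
\[
F(v\vee\varphi)\leq F(v)+2\grad\varphi\cdot\grad\psi\quad\text{a.e.}
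\]
\item If $|\grad\varphi|\leq Q_\ep$ a.e.\ in $\{v>0\geq\varphi\}$, then, with $\psi=(v-\varphi_+)_+$,
\[
F(v\wedge\varphi_+)\leq F(v)-2\grad\varphi\cdot\grad\psi\quad\text{a.e.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Equality holds a.e.\ in $\{\psi=0\}$. Where $\psi$, $v$ and $\varphi$ are all positive, both inequalities reduce to $|\grad v-\grad\varphi|^2\geq0$. In $\{\varphi>0=v\}$, (i) reads $|\grad\varphi|^2+Q_\ep^2\leq2|\grad\varphi|^2$. In $\{v>0\geq\varphi\}$, (ii) reads $2\grad\varphi\cdot\grad v\leq|\grad v|^2+Q_\ep^2$. Both follow from the hypotheses.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.min}]
Consider the two classes, with inclusions understood up to null sets,
\begin{align*}
\mathcal A&=\{v\in X:V_+\leq v\leq W_+\},\\
\mathcal B&=\big\{v\in X:\{V\geq\sigma\}\subset\{v>0\}\subset\{W>-\sigma\}\big\}.
\end{align*}
We have $u\in\mathcal A\subset\mathcal B$. The direct method gives a minimizer $w$ of $E_\ep$ over $\mathcal A$.

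1. We claim that $w$ minimizes over $\mathcal B$ as well. Let $v\in\mathcal B$. The function $\psi_1=(V-v)_+$ is bounded by both $V_+$ and $|u-v|$, so it belongs to $H^1_0(\{V>0\}\cap U)$. As $V$ is subharmonic in that set, $\int\grad V\cdot\grad\psi_1\leq0$. Moreover $\{V>0=v\}\subset\{0<V<\sigma\}$. By Lemma~\ref{l.truncate}(i), $v_1=v\vee V\in\mathcal B$ has $E_\ep(v_1)\leq E_\ep(v)$.

Next, $\psi_2=(v_1-W_+)_+\leq|v_1-u|$ belongs to $H^1_0(U)$. It is supported in $\{W\geq-\sigma\}$, a compact subset of the region where $W$ is superharmonic, so $\int\grad W\cdot\grad\psi_2\geq0$. By Lemma~\ref{l.truncate}(ii), $v_2=v_1\wedge W_+\in\mathcal A$ has $E_\ep(v_2)\leq E_\ep(v_1)$. Thus $E_\ep(w)\leq E_\ep(v)$, as claimed.

Now $w\geq\sigma$ on $\{V\geq\sigma\}$, and $\supp w$ lies in the compact subset $\{W\geq0\}$ of $\{W>-\sigma\}$. So $\mathcal B$ contains every $v\in X$ which is close enough to $w$, both uniformly and in the Hausdorff distance of supports. Hence $w$ is a local minimizer.

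2. We check continuity. In the open set $G=\{V<\sigma\}\cap\{W>-\sigma\}\subset U$, membership in $\mathcal B$ imposes no constraint beyond $v\geq0$. So $w$ is continuous in $G$ by Theorem~\ref{t.ac}. In $\{V>0\}\cap U$, small smooth perturbations with compact support leave $\{w>0\}$ unchanged, so $w$ is harmonic there. In $\{W<0\}$ it vanishes. These three open sets cover $U$. Continuity at the points of $K$ follows from $V_+\leq w\leq W_+$, and so does $\vsub\leq w\leq\vsup$. The same perturbations now show that $w$ is harmonic in $\{w>0\}\cap U$.

3. It remains to test at a point $x_0\in\partial\{w>0\}$. There $V\leq0\leq W$, so $x_0\in G$. Let $b(x)=\tau(\rho^2/2-|x-x_0|^2)$, with $\tau,\rho>0$ small.

Suppose that $\varphi$ touches $w$ from below at $x_0$, with $\Delta\varphi>0$ and $|\grad\varphi|>Q_\ep$ there. Then $\tilde\varphi=\varphi+b$ satisfies both inequalities in $B_\rho(x_0)\subset G$. In this ball $\psi=(\tilde\varphi-w)_+$ has compact support and is not identically zero. Extend it by zero. Lemma~\ref{l.truncate}(i) gives
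\[
E_\ep(w+\psi)\leq E_\ep(w)-2\int\psi\,\Delta\tilde\varphi<E_\ep(w),
\]
which contradicts step 1.

Suppose instead that $\varphi$ touches $w$ from above in $\supp w$ at $x_0$, with $\Delta\varphi<0$ and $|\grad\varphi|<Q_\ep$ there. Take $\tilde\varphi=\varphi-b$ and $\psi=(w-\tilde\varphi_+)_+$ in $B_\rho(x_0)$. Again $\psi$ has compact support, and it is not identically zero because it equals $w$ near $x_0$. Lemma~\ref{l.truncate}(ii) gives $E_\ep(w-\psi)\leq E_\ep(w)+2\int\psi\,\Delta\tilde\varphi<E_\ep(w)$, again a contradiction. So $w$ solves \eqref{e.fb}.
\end{proof}

\subsection{The limit shape}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix $\theta>1$ close to $1$. For all sufficiently small $\ep$, Propositions~\ref{p.super}, \ref{p.sub} and~\ref{p.min} give a continuous local minimizer $u^\ep$ which solves \eqref{e.fb}, equals $1$ on $K$, and satisfies
\[
(u-\lambda)_+\leq u^\ep\leq u_\theta,\qquad\text{hence}\qquad\{u>\lambda\}\subset\{u^\ep>0\}\subset\Omega_\theta.
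\]
As $\theta\to1$ we have $\lambda\to0$. The two bounding functions then converge uniformly to $u$, and the two bounding sets converge to $\Omega$ in Hausdorff distance. Letting $\theta=\theta(\ep)$ tend to $1$ slowly enough completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} F. Abedin and W. M. Feldman, \emph{Regularity of two-phase free boundary minimizers in periodic media}, arXiv:2505.16757.

\bibitem{AFS} F. Abedin, W. M. Feldman and K. Stinson, \emph{Variational properties of Perron's extremal solutions in the Bernoulli one-phase problem}, arXiv:2609.14981.

\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem{C} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. I. Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana \textbf{3} (1987), 139--162.

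\bibitem{CL} L. A. Caffarelli and K. Lee, \emph{Homogenization of oscillating free boundaries: the elliptic case}, Comm. Partial Differential Equations \textbf{32} (2007), 149--162.

\bibitem{CS} L. A. Caffarelli and J. Spruck, \emph{Convexity properties of solutions to some classical variational problems}, Comm. Partial Differential Equations \textbf{7} (1982), 1337--1379.

\bibitem{DS} D. De Silva and O. Savin, \emph{The Alt--Phillips functional for negative powers}, arXiv:2203.07123.

\bibitem{F} W. M. Feldman, \emph{Limit shapes of local minimizers for the Alt--Caffarelli energy functional in inhomogeneous media}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 1255--1322. Statements and numbering are cited from arXiv:1810.05738.

\bibitem{FP} W. M. Feldman and N. Po\v{z}\'ar, \emph{On convex comparison for exterior Bernoulli problems with discontinuous anisotropy}, arXiv:2403.07212.

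\bibitem{FS} W. M. Feldman and C. K. Smart, \emph{A free boundary problem with facets}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 389--435.

\bibitem{G} R. M. Gabriel, \emph{A result concerning convex level surfaces of $3$-dimensional harmonic functions}, J. London Math. Soc. \textbf{32} (1957), 286--294.

\bibitem{JLS} R. Jensen, P.-L. Lions and P. E. Souganidis, \emph{A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations}, Proc. Amer. Math. Soc. \textbf{102} (1988), 975--978.

\bibitem{Kim} I. C. Kim, \emph{Homogenization of a model problem on contact angle dynamics}, Comm. Partial Differential Equations \textbf{33} (2008), 1235--1271.

\bibitem{L} J. L. Lewis, \emph{Capacitary functions in convex rings}, Arch. Rational Mech. Anal. \textbf{66} (1977), 201--224.

\end{thebibliography}

\end{document}
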